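# Slowly rotating Euler-Heisenberg black hole surrounded by perfect fluid dark matter: superposition with rotation and the gyromagnetic ratio

Claude

*Autonomous unpublished manuscript*

**Abstract.** The generation of static metrics by superposing uncoupled sources is extended to first order in the spin, with no expansion in charges or couplings. Each nonlinear gauge field determines a function $\lambda(r)$, and superposition survives rotation if and only if all these functions equal one constant. When it fails, a unique regular solution still exists and obeys two-sided bounds. For one field with a Maxwell limit, the gyromagnetic ratio is $g=6M/(3M+\langle\lambda\rangle)$, where the average has a positive weight. This proves $g>2$ for the Euler-Heisenberg and Born-Infeld black holes, and for magnetic black holes of the full one-loop QED Lagrangian. For the Euler-Heisenberg black hole in perfect fluid dark matter, we bound the frame dragging, the shadow displacement and the moment of inertia in closed form.

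## I. Introduction

Vacuum polarization makes electrodynamics nonlinear. The Euler-Heisenberg (EH) Lagrangian describes this effect [1], and its static black holes are well known [2]. Perfect fluid dark matter (PFDM) is a halo model that contributes a logarithmic term to the metric [3]. Ma, Wang, Deng and Hu [4] gave sufficient conditions for the contributions of uncoupled sources to add in a static spherical metric, a property related to the linearity of Kerr-Schild metrics [5]. They used it to place the EH black hole in PFDM and left rotation for future work. The lensing, shadow and perturbations of their static solution have since been studied [6].

Rotating black holes in PFDM are usually generated by the Newman-Janis (NJ) algorithm [7,8], which keeps the static sum but need not solve the matter equations. Kubizňák, Tahamtan and Svítek [9] derived the slow-rotation equations for one nonlinear field. They showed that the NJ algorithm fails for every non-Maxwell Lagrangian of the single invariant $F_{\mu\nu}F^{\mu\nu}$, solved two special models (see also [10]), and asked for nontrivial two-invariant theories in which the algorithm works. Slow rotation has recently been solved in ModMax theory [11]. The correction to the Kerr-Newman value $g=2$ is known at first order in the couplings, as a series in charge and spin [12], and $g>2$ was found numerically in Born-Infeld theory [13]. In recent studies of slowly rotating halos, the angular velocity of the matter is prescribed [14].

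Our aim is to decide exactly when the superposition of [4] extends to slow rotation, and to control the true solution when it does not. Sect. II gives the necessary and sufficient condition, the formula for $g$ and sharp bounds on frame dragging. Sect. III applies them to EH theory and PFDM. Sect. IV treats the shadow, Sect. V the moment of inertia, and Sect. VI concludes. We use $G=c=1$ and work throughout to first order in the angular momentum $J>0$.

## II. Generation of new rotating metric

### A. Field equations

Take $N$ uncoupled gauge fields, which we call sectors:

$$S=\frac1{16\pi}\int\sqrt{-\det g_{\mu\nu}}\,\Big(R+4\sum_{i=1}^N L_i(\mathcal S_i,\mathcal P_i)\Big)d^4x .\tag{2.1}$$

Here $\mathcal S=(E^2-B^2)/2$ and $\mathcal P=\mathbf E\cdot\mathbf B$. Each $L_i$ is even in $\mathcal P_i$, and each sector has a charge $Q_i\ne0$ that is purely electric or purely magnetic. We omit the index when discussing one sector. The metric is

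$$ds^2=-f\,dt^2+\frac{dr^2}{f}+r^2d\theta^2+r^2\sin^2\theta\,\big(d\phi-\omega(r)dt\big)^2,\tag{2.2}$$

and $e^0,\dots,e^3$ is the orthonormal coframe read off from it.

Define $\mathbf D=L_{\mathcal S}\mathbf E+L_{\mathcal P}\mathbf B$ and $\mathbf H=L_{\mathcal S}\mathbf B-L_{\mathcal P}\mathbf E$. Let $F=E_a\,e^a\wedge e^0+\frac12\epsilon_{abc}B_a\,e^b\wedge e^c$, and let $\tilde F$ be the same form with $(\mathbf E,\mathbf B)$ replaced by $(-\mathbf H,\mathbf D)$. The matter equations are $dF=d\tilde F=0$, and

$$4\pi T^{00}=\mathbf E\cdot\mathbf D-L,\quad 4\pi T^{0a}=(\mathbf D\times\mathbf B)_a,\quad 4\pi T^{ab}=(L+\mathbf H\cdot\mathbf B)\delta_{ab}-E_aD_b-H_aB_b .$$

For a magnetic sector, the usual dipole ansatz [9] is $F=d[-Q\cos\theta\,(d\phi-\Omega(r)dt)]$, where $\Omega$ is the angular velocity of the field lines. Its nonzero components are

$$B_1=\frac Q{r^2},\qquad E_1=Q\Omega'\cos\theta,\qquad E_2=\frac{Q(\omega-\Omega)\sin\theta}{r\sqrt f}.$$

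To first order $H_1=\varepsilon_\perp B_1$, $D_1=\varepsilon_\parallel E_1$ and $D_2=\varepsilon_\perp E_2$, where

$$\varepsilon_\perp=(L_{\mathcal S})^{\pm1},\qquad \varepsilon_\parallel=(L_{\mathcal S}-2\mathcal S L_{\mathcal{PP}})^{\pm1}\tag{2.3}$$

are evaluated on the static field with the upper sign. For an electric sector we apply the ansatz to $\tilde F$. The substitution $(\mathbf E,\mathbf B,\mathbf D,\mathbf H)\to(-\mathbf H,\mathbf D,-\mathbf B,\mathbf E)$ preserves the matter equations and $\mathbf D\times\mathbf B$, and gives the same formulas with the lower sign. In both cases $\varepsilon_\perp$ and $\varepsilon_\parallel$ depend only on $|Q|/r^2$. We abbreviate

$$k=4Q^2\varepsilon_\perp,\qquad b=2Q^2r^2\varepsilon_\parallel .\tag{2.4}$$

At zeroth order we have the static superposition of [4],

$$f=1-\frac{2M}r+\sum_if_i,\qquad (rf_i)'=-8\pi r^2\rho_i .\tag{2.5}$$

The density $\rho=T^{00}$ obeys $8\pi\rho'=-k/r^5$, so

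$$\big(r^4(f_i/r^2)'\big)'=k_i/r^2 .\tag{2.6}$$

The first-order part of $\tilde F$ in the magnetic case is

$$Q\varepsilon_\parallel r^2\Omega'\cos\theta\sin\theta\,d\theta\wedge d\phi+\frac{Q\varepsilon_\perp(\omega-\Omega)}{f}\sin^2\theta\,d\phi\wedge dr .$$

The only frame components of the Einstein and stress tensors with a first-order part are (see [15] for the former)

$$G^{03}=-\frac{\sqrt f\sin\theta}{2r^3}(r^4\omega')',\qquad T^{03}=-\frac1{4\pi}\sum_i(D_2B_1)_i .$$

The full set of first-order equations is therefore

$$(r^4\omega')'=\sum_i\frac{k_i}f(\omega-\Omega_i),\qquad (b_i\Omega_i')'=\frac{k_i}f(\Omega_i-\omega).\tag{2.7}$$

We assume that the outer horizon $r_h$ is nondegenerate and that $\varepsilon_\perp,\varepsilon_\parallel$ are smooth and positive on $[r_h,\infty)$. At infinity each sector is assumed to satisfy

$$\rho\to0,\qquad \varepsilon_\perp\sim C_\perp r^n,\qquad \varepsilon_\parallel\sim C_\parallel r^n,\qquad r\varepsilon_\perp'/\varepsilon_\perp\to n,\tag{2.8}$$

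with its own constants $C_\perp,C_\parallel>0$ and $0\le n<2$. Then $f\to1$ and $rf'\to0$. EH theory has $n=0$ and PFDM has $n=1$.

Put $y_i=-b_i\Omega_i'$ and $Y=\sum_iy_i$. A solution is called *regular* if it is smooth at $r_h$ and

$$\omega,\ \Omega_i,\ y_i\to0\qquad(r\to\infty).\tag{2.9}$$

The last condition excludes external fields. Smoothness at $r_h$ forces $\Omega_i(r_h)=\omega(r_h)=:\Omega_H$. Adding the equations (2.7) gives the first integral

$$r^4\omega'=Y-6J,\tag{2.10}$$

so $\omega\sim2J/r^3$ at infinity.

### B. Condition for superposition

In the static construction, a sector keeps its field and its contribution to the metric when the mass or the other sectors are changed. We ask for the same with rotation.

We say that the sectors *superpose* on a region $r>r_0$ outside the horizons if there are functions $\eta_i$ and $\Omega_i$, with the $\Omega_i$ not all zero, and two pairs $(M,A)$ with different masses, with the following property. For both pairs and every subset $\mathcal K$ of the sectors, the functions

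$$f=1-\frac{2M}r+\sum_{i\in\mathcal K}f_i,\qquad\omega=\frac A{r^3}+\sum_{i\in\mathcal K}\eta_i,\qquad \Omega_i\ \ (i\in\mathcal K)$$

solve (2.7) and (2.9). The answer will involve

$$\Psi_i(r)=\int_r^\infty\frac{k_i}{s^2}ds,\qquad \lambda_i(r)=\frac{r^4\Psi_i}{2b_i}-r=\frac{r^2}{\varepsilon_{\parallel i}}\int_r^\infty\frac{\varepsilon_{\perp i}}{s^2}ds-r .\tag{2.11}$$

Neither depends on the metric. When all $\Psi_i$ are finite we choose $f_i=o(1/r)$, so that $M$ is the ADM mass. Then (2.6) integrates to

$$r^4\Big(\frac{1-f}{r^2}\Big)'=\sum_i\Psi_i-6M .\tag{2.12}$$

Suppose the sectors superpose, and let $\mathcal K$ contain all of them. By the second equation in (2.7), $(\Omega_i-\omega)/f$ is the same for both masses. The two solutions differ by $\Delta\omega=\Delta A/r^3$ and $\Delta f=-2\Delta M/r$. Hence

$$\frac{\Omega_i-\omega}{f}=\frac j{r^2},\qquad j=\frac{\Delta A}{2\Delta M},$$

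for every $i$. If $j=0$, then $y_i$ is constant and (2.9) makes every $\Omega_i$ vanish. So $j\ne0$.

By (2.6) and the first equation in (2.7), the function $w=\omega-j(1-f)/r^2$ satisfies $(r^4w')'=0$. It vanishes at infinity, so $w=2jc/(3r^3)$ for a constant $c$. Thus

$$\omega=j\Big(\frac{1-f}{r^2}+\frac{2c}{3r^3}\Big),\qquad\Omega_i=j\Big(\frac1{r^2}+\frac{2c}{3r^3}\Big).\tag{2.13}$$

It follows that $y_i=2jb_i(r+c)/r^4$. The matter equation also gives $y_i'=-jk_i/r^2$. Since $y_i\to0$, the integral $\Psi_i$ converges and $y_i=j\Psi_i$. Comparing the two expressions gives $\lambda_i\equiv c$.

Conversely, if $\lambda_i\equiv c$ for all $i$, the same identities show that (2.13) solves (2.7) and (2.9) for every mass and every subset. We have proved the following.

**Result 1.** *The sectors superpose if and only if every $\Psi_i$ is finite and all $\lambda_i$ equal one constant $c$. The rotating solution is then (2.13), with $J=j(M+c/3)$.*

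The NJ metric is the case $c=0$. For one electric field, $\lambda\equiv c$ is the compatibility condition obtained from an ansatz in Eq. (55) of [9]. Result 1 shows that superposition forces this form, for any number of sectors.

The condition can be solved for the Lagrangian. With $x=|Q|/r^2$ and $c=\ell\sqrt{|Q|}$ it reads

$$\varepsilon_\parallel(x)=\frac1{2\sqrt x\,(1+\ell\sqrt x)}\int_0^x\frac{\varepsilon_\perp(\bar x)}{\sqrt{\bar x}}\,d\bar x .\tag{2.14}$$

The static metric depends only on $L(\mathcal S,0)$. For every such function with finite $\Psi$ and every $\ell$, Eq. (2.14) selects exactly one $L_{\mathcal{PP}}(\mathcal S,0)$ on the range $1+\ell\sqrt x>0$. For example,

$$L=\mathcal S+\frac a2\mathcal S^2+\frac a5\mathcal P^2$$

with magnetic charge has $\varepsilon_\perp=1-ax^2/2$ and $\varepsilon_\parallel=1-ax^2/10$, which satisfy (2.14) with $\ell=0$. This is a theory of the kind asked for in [9].

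### C. Sectors that do not superpose

Let $p_i=f/k_i$. The matter equation says $\Omega_i=\omega-p_iy_i'$. Differentiating and using (2.10), we get

$$-(p_iy_i')'+\frac{y_i}{b_i}+\frac Y{r^4}=\frac{6J}{r^4}.\tag{2.15}$$

The Appendix solves this system and proves the following.

**Result 2.** *Under the assumptions of Sect. II A, there is exactly one regular solution for each $J$.*

For the rest of this section take one sector with a Maxwell limit, meaning $\varepsilon_\perp,\varepsilon_\parallel=1+O(1/r)$. Then $\lambda$ is bounded. Let $\lambda_-$ and $\lambda_+$ be its infimum and supremum on $[r_h,\infty)$, and define

$$\mathcal Aw=-(pw')'+\Big(\frac1b+\frac1{r^4}\Big)w .$$

We have $p\Psi'=-f/r^2$ and $\Psi/b=2(r+\lambda)/r^4$, while (2.12) gives $(f/r^2)'=-2/r^3+(6M-\Psi)/r^4$. Therefore

$$\mathcal Ay=\frac{6J}{r^4},\qquad \mathcal A\Psi=\frac{6M+2\lambda(r)}{r^4}.\tag{2.16}$$

These two equations let us compare the unknown $y$ with the static quantity $\Psi$.

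Suppose $w$ is smooth, tends to zero and satisfies $\mathcal Aw\ge0$. Then $w\ge0$, because $\mathcal Aw<0$ at a negative minimum. This includes a minimum at $r_h$, where $(pw')'=p'w'\ge0$. If $\mathcal Aw\not\equiv0$, the strong maximum principle gives $w>0$ for $r>r_h$.

For a constant $c>-3M$, apply this to $\pm w$ with

$$w=y-\frac{3J\Psi}{3M+c},\qquad\mathcal Aw=\frac{6J(c-\lambda)}{(3M+c)\,r^4}.$$

Integrating (2.10) from infinity and using (2.12), we find $\omega\le\omega_c$ if $\lambda\le c$ everywhere, and $\omega\ge\omega_c$ if $\lambda\ge c$ everywhere. Here

$$\omega_c=\frac{3J}{3M+c}\Big(\frac{1-f}{r^2}+\frac{2c}{3r^3}\Big)$$

is the superposed solution (2.13).

The induced radial field is proportional to $Q\Omega'\cos\theta$, so its dipole moment is $Q\lim r^2\Omega$. Since $\Omega=\int_r^\infty(y/b)\,ds$ and $\Psi/b\sim2/r^3$,

$$g=\frac{2M}J\lim_{r\to\infty}r^2\Omega=\frac{2M}J\lim_{r\to\infty}\frac y\Psi,$$

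provided the last limit exists. For magnetic charge, $g$ denotes the dual, gyroelectric ratio.

Let $u$ be the smooth solution of $\mathcal Au=0$ with $u(r_h)=1$. It is positive and increasing, because $pu'=\int_{r_h}^r(b^{-1}+s^{-4})u\,ds$. In the variable $\ln r$, the pair $(u,rpu')$ obeys a linear system whose matrix converges exponentially to one with eigenvalues $2$ and $-1$. Solutions of such a system are asymptotic to those of the limiting system (Levinson's theorem [16]). As $u$ increases, $u\sim Cr^2$ with $C>0$.

For any smooth $w$, Green's identity gives

$$-pu^2\Big(\frac wu\Big)'=\int_{r_h}^ru\,\mathcal Aw\,ds .$$

For $w=y$ and $w=\Psi$ the right side converges, by (2.16). For $w=\Psi$ the left side is at least $fu/r^2\to C$, so the limit is positive. Both $y/u$ and $\Psi/u$ tend to zero, and l'Hôpital's rule gives $y/\Psi\to3J/(3M+\langle\lambda\rangle)$, where

$$\langle\lambda\rangle=\frac{\int_{r_h}^\infty\lambda\,u\,r^{-4}dr}{\int_{r_h}^\infty u\,r^{-4}dr}>-3M .$$

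**Result 3.** *For one sector with a Maxwell limit,*

$$g=\frac{6M}{3M+\langle\lambda\rangle},\qquad\frac{6M}{3M+\lambda_+}\le g\le\frac{6M}{3M+\lambda_-},\qquad\omega_{\lambda_-}\le\omega\le\omega_{\lambda_+}.\tag{2.17}$$

*The bounds involving $\lambda_-$ require $3M+\lambda_->0$. All bounds are equalities if $\lambda$ is constant, and are strict otherwise.*

If $\varepsilon_\perp\le1\le\varepsilon_\parallel$ outside the horizon, and they are not both identically $1$, then (2.11) gives $\lambda\le0$ and $\lambda\not\equiv0$. In that case

$$g>2,\qquad\omega(r)<\frac JM\,\frac{1-f}{r^2}\quad\text{for all }r\ge r_h .\tag{2.18}$$

The NJ metric then overestimates the frame dragging at every radius.

## III. Rotating EH black hole surrounded by PFDM

### A. Gyromagnetic ratio

We check the hypothesis of (2.18) in three cases.

(i) The EH Lagrangian is $L=\mathcal S+\frac a2\mathcal S^2+\frac{7a}8\mathcal P^2$ with $a>0$. Magnetic charge gives $\varepsilon_\perp=1-aB^2/2$ and $\varepsilon_\parallel=1+5aB^2/4$. Electric charge gives $\varepsilon_\perp=(1+aE^2/2)^{-1}$ and $\varepsilon_\parallel=(1-5aE^2/4)^{-1}$.

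(ii) Duality-invariant theories satisfy $\mathbf E\cdot\mathbf B=\mathbf D\cdot\mathbf H$ [17]. At first order in $\mathcal P$ this says $\varepsilon_\perp\varepsilon_\parallel=1$. Causality requires $L_{\mathcal{SS}}\ge0$ [18], which together with the Maxwell limit gives $\varepsilon_\perp\le1$ for either charge. Born-Infeld theory with field scale $\beta$ has $\varepsilon_\perp=(1+Q^2/\beta^2r^4)^{-1/2}$.

(iii) For parallel fields the full one-loop Lagrangian is [1]

$$L=\mathcal S-\frac{\alpha_fB_c^2}{2\pi}\int_0^\infty\frac{d\tau}{\tau^3}e^{-\tau}\Big(\xi\coth\xi\;\zeta\cot\zeta-1-\frac{\xi^2-\zeta^2}3\Big).$$

Here $\alpha_f$ is the fine-structure constant, $B_c$ is the critical field, $\xi=\tau B/B_c$ and $\zeta=\tau E/B_c$. Expanding to order $E^2$ about a magnetic field gives

$$\varepsilon_\parallel=1+\frac{\alpha_f}{3\pi}\int_0^\infty\frac{d\tau}\tau e^{-\tau}(\xi\coth\xi-1),\qquad\varepsilon_\perp=1-\frac{\alpha_f}{2\pi}\int_0^\infty\frac{d\tau}\tau e^{-\tau}\Big(\frac23-\frac{\partial_\xi(\xi\coth\xi)}\xi\Big).$$

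Both integrands are positive, since $\xi\coth\xi>1$ and

$$\frac{\partial_\xi(\xi\coth\xi)}{\xi}=\sum_{m\ge1}\frac{4m^2\pi^2}{(\xi^2+m^2\pi^2)^2}<\frac23 .$$

**Result 4.** *The inequalities (2.18) hold for every nonextremal black hole with $\varepsilon_\perp,\varepsilon_\parallel>0$ on $r\ge r_h$ in EH theory, in the full one-loop theory with magnetic charge, and in every causal duality-invariant theory with a Maxwell limit and $\varepsilon_\perp\not\equiv1$.*

For Born-Infeld theory the positivity is automatic. This proves, at slow rotation, the enhancement of $g$ seen numerically in [13].

From now on we use the magnetic EH sector, for which $f_1=Q^2/r^2-aQ^4/(20r^6)$ is exact. For electric charge the same $f_1$, $k_1$ and $b_1$ hold to first order in $a$. With $z=aQ^2/r^4$, positivity means $z(r_h)<2$, and (2.11) gives

$$\lambda(r)=-\frac{27\,rz}{20+25z}.\tag{3.1}$$

This is not constant, so the EH sector does not superpose. Since $|\lambda|$ decreases with $r$ for $z<12/5$, and $|\lambda(r_h)|<r_h<2M$, Result 3 yields

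$$2<g<\frac{6M}{3M+\lambda(r_h)}.\tag{3.2}$$

At first order in $a$ we may use the Reissner-Nordström weight $u\propto r^2-3Q^2+2Q^4/(Mr)$, which also appears in [11]. With $q=Q^2/r_h^2$, the integrals give

$$g=2+\frac{9aQ^2}{140\,r_h^4}\,\frac{7-7q+2q^2}{1+q}+O(a^2).\tag{3.3}$$

The leading term in $Q$ agrees with the dipole moment computed in [12].

### B. Adding PFDM

The static stress tensor of PFDM does not determine how it rotates, so a Lagrangian is needed. We use its known realization as a power-law gauge field (see [19]), and leave its longitudinal response $\sigma>0$ free:

$$L_2=-\frac23\gamma(-2\mathcal S)^{3/4}+\frac{\sigma-1}2\gamma(-2\mathcal S)^{-5/4}\mathcal P^2,\qquad\gamma>0 .\tag{3.4}$$

A magnetic charge $Q_2$ gives $\rho_2=-\alpha/(8\pi r^3)$ with $\alpha=-\frac43\gamma|Q_2|^{3/2}<0$. For every $\sigma$ the static solution is that of [4],

$$f=1-\frac{2M}r+\frac{Q^2}{r^2}-\frac{aQ^4}{20r^6}+\frac\alpha r\ln\frac r{|\alpha|},$$

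and

$$k_1=4Q^2-\frac{2aQ^4}{r^4},\quad b_1=2Q^2r^2+\frac{5aQ^4}{2r^2},\quad k_2=3|\alpha|r,\quad b_2=\frac32\sigma|\alpha|r^3 .\tag{3.5}$$

The integral $\Psi_2$ diverges, so PFDM does not superpose for any $\sigma$. Result 2 nevertheless gives a unique rotating solution, which we now bound.

Set $v=-y_1$ and $w=y_2-6J$. Then (2.15) becomes

$$-(p_1v')'+\frac v{b_1}+\frac{v-w}{r^4}=0,\qquad-(p_2w')'+\frac{w+6J}{b_2}+\frac{w-v}{r^4}=0 .$$

If $\max(v,w)$ were positive somewhere, it would attain a positive maximum. The left side of the corresponding equation would be positive there, which is impossible. So $y_1\ge0$, and by symmetry $y_2\ge0$. They cannot both vanish on an interval, because $J\neq0$ in (2.15). Hence (2.10) gives $\omega<2J/r^3$.

For the lower bound let $U=\Omega_Hr_h^3/r^3$, where $\Omega_H>0$ by (5.2) below. Then $(r^4U')'=0$. Also $(b_iU')'>0$, because $(b_i/r^4)'<0$. The three functions $\omega-U$ and $\Omega_i-U$ vanish at $r_h$ and at infinity. Suppose their overall minimum is negative.

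- If $\Omega_i-U$ attains it, then (2.7) gives $(b_i(\Omega_i-U)')'<0$ there.
- If only $\omega-U$ attains it, then (2.7) gives $(r^4(\omega-U)')'<0$ there.

Both are impossible at a minimum. We conclude that

$$\Omega_H\frac{r_h^3}{r^3}\le\omega(r)<\frac{2J}{r^3}.\tag{3.6}$$

The NJ metric has $r^3\omega\sim j|\alpha|\ln r$, which corresponds to infinite angular momentum. The true solution has no such logarithm.

## IV. Optical properties

As in [4], we consider null geodesics and neglect birefringence. In the metric (2.2) the energy $\mathcal E$, the axial angular momentum $L_z$ and $K=p_\theta^2+L_z^2/\sin^2\theta$ are conserved, and

$$\dot r^2=(\mathcal E-\omega L_z)^2-\frac{fK}{r^2}.$$

A distant observer at inclination $\vartheta$ uses screen coordinates with $X_1=-L_z/(\mathcal E\sin\vartheta)$ and $X_1^2+X_2^2=K/\mathcal E^2$. Suppose that $r^2/f$ has a unique nondegenerate minimum $R_s^2$, at $r=r_{ph}$. The edge of the shadow is

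$$X_1^2+X_2^2=\min_r\frac{r^2}f(1+\omega X_1\sin\vartheta)^2=R_s^2\big(1+2\omega(r_{ph})X_1\sin\vartheta\big)+O(J^2).$$

This is the static circle displaced by $d=R_s^2\,\omega(r_{ph})\sin\vartheta$. Take $\sin\vartheta>0$. Without PFDM, (2.18) gives

$$d<\frac JM\Big(\frac{R_s^2}{r_{ph}^2}-1\Big)\sin\vartheta .\tag{4.1}$$

The right side is the NJ prediction. Fitting the displacement with the NJ metric, at given static parameters, therefore underestimates $J$. With PFDM, (3.6) gives

$$\frac{r_h^3}{2I_+}\le\frac{d\;r_{ph}^3}{2JR_s^2\sin\vartheta}<1,\tag{4.2}$$

where $I_+$ is the upper bound on $J/\Omega_H$ in (5.5).

## V. Thermodynamics

### A. Moment of inertia

At first order in $J$ the temperature and entropy are unchanged. The new thermodynamic quantity is the moment of inertia $I=J/\Omega_H$. We bound it by adapting the Dirichlet and Thomson principles of potential theory [20].

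Take trial functions $\tilde\omega,\tilde\Omega_i$ that vanish at infinity and share a value $\tilde\Omega_H$ at $r_h$. Take also bounded trial functions $\tilde y_i$, with sum $\tilde Y$, and a constant $\tilde J$. Define

$$\mathcal D=\int_{r_h}^\infty\Big[r^4\tilde\omega'^2+\sum_i\Big(b_i\tilde\Omega_i'^2+\frac{(\tilde\Omega_i-\tilde\omega)^2}{p_i}\Big)\Big]dr,$$

$$\mathcal W=\int_{r_h}^\infty\Big[\frac{(6\tilde J-\tilde Y)^2}{r^4}+\sum_i\Big(\frac{\tilde y_i^2}{b_i}+p_i\tilde y_i'^2\Big)\Big]dr .$$

The integrand of the mixed expression is a total derivative, so

$$-\int_{r_h}^\infty\Big[(6\tilde J-\tilde Y)\tilde\omega'+\sum_i\big(\tilde y_i\tilde\Omega_i'+\tilde y_i'(\tilde\Omega_i-\tilde\omega)\big)\Big]dr=6\tilde J\tilde\Omega_H .\tag{5.1}$$

On the regular solution the three integrands coincide, which gives

$$\mathcal D=\mathcal W=6J\Omega_H>0 .\tag{5.2}$$

By the Cauchy-Schwarz inequality, the square of (5.1) is at most $\mathcal D\mathcal W$. Taking one of the two sets of functions to be the true solution, we obtain for all trial functions

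$$\frac{6\tilde J^2}{\mathcal W}\le I\le\frac{\mathcal D}{6\tilde\Omega_H^2}.\tag{5.3}$$

Both bounds are attained by the true solution. In particular, $I$ cannot decrease when any $b_i$ is increased.

Suppose all $\Psi_i$ are finite, so that $b_i=r^4\Psi_i/[2(r+\lambda_i)]$. Replacing every $\lambda_i$ by a constant $c>-r_h$ gives the system solved by (2.13), for which

$$I_c=r_h^3\,\frac{3M+c}{3r_h+2c}.\tag{5.4}$$

Hence, for any number of sectors, $I\ge I_c$ if all $\lambda_i\le c$, and $I\le I_c$ if all $\lambda_i\ge c$.

### B. EH black hole surrounded by PFDM

For an upper bound choose $\tilde\omega=\tilde\Omega_i=r_h^3/r^3$. Then (5.3) gives $I\le\frac32r_h^6\int_{r_h}^\infty(r^4+b_1+b_2)r^{-8}dr$.

For a lower bound, note that $\hat f=f-(\alpha/r)\ln(r/r_h)\ge f$ describes a pure EH black hole. It has the same horizon radius and the mass

$$\hat M=\frac{r_h}2+\frac{Q^2}{2r_h}-\frac{aQ^4}{40r_h^5}.$$

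By (2.18), its moment of inertia satisfies $\hat I>\hat Mr_h^2$. Let $\tilde y_1$ be its solution with unit horizon angular velocity, and put

$$\tilde y_2=6J_2,\qquad\tilde J=\hat I+J_2,\qquad J_2=\Big(6\int_{r_h}^\infty\frac{dr}{b_2}\Big)^{-1}=\frac12\sigma|\alpha|r_h^2 .$$

Since $f\le\hat f$, we have $\mathcal W\le6\hat I+6J_2$, and (5.3) gives $I\ge\hat I+J_2$.

**Result 5.** *For the EH black hole surrounded by the PFDM (3.4),*

$$\frac{r_h^3}2+\frac{Q^2r_h}2-\frac{aQ^4}{40r_h^3}+\frac{\sigma|\alpha|r_h^2}2\;<\;I\;\le\;\frac{r_h^3}2+\frac{3Q^2r_h}5+\frac{5aQ^4}{12r_h^3}+\frac{9\sigma|\alpha|r_h^2}{16}=:I_+ .\tag{5.5}$$

Although the metric no longer superposes, $I$ lies between two expressions that are additive over the sectors. For the parameters $M=Q=a=1$, $\alpha=-1/2$ used in [4], one has $2.34<r_h<2.35$. With $\sigma=1$, substitution gives $8.9<I<9.5$. The NJ metric with the customary identification $J=jM$ gives $Mr_h^2\approx5.5$.

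## VI. Conclusion and outlook

The static superposition of uncoupled gauge fields extends to slow rotation exactly when their functions $\lambda_i$ equal one constant. Neither EH theory nor PFDM satisfies this condition. The superposed solutions still give sharp bounds on the frame dragging of a single field, and on the moment of inertia of any mixture with finite $\Psi_i$. The formula $g=6M/(3M+\langle\lambda\rangle)$ gives $g>2$ in EH theory, Born-Infeld theory and magnetic one-loop QED without a weak-field expansion. In PFDM the rotating EH black hole has finite angular momentum, and its frame dragging, shadow displacement and moment of inertia obey (3.6), (4.2) and (5.5).

All statements are of first order in the spin, and those about PFDM refer to the Lagrangians (3.4). The quadrupole deformation at second order and dyonic sectors are natural next steps. The solution (2.13) still satisfies (2.7) when $-\Lambda r^2/3$ is added to $f$. Extending the bounds to anti-de Sitter boundary conditions would show how rotation moves the critical points found in [4].

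## Appendix: Existence and uniqueness

Solutions of (2.15) that are smooth at the horizon satisfy

$$y_i(r)=y_i(r_h)+\int_{r_h}^r\frac{d\bar r}{p_i(\bar r)}\int_{r_h}^{\bar r}\Big(\frac{y_i}{b_i}+\frac{Y-6J}{s^4}\Big)ds .\tag{A.1}$$

The function $(r-r_h)/p_i$ is smooth. Iteration therefore converges on bounded intervals, and gives one smooth solution for each choice of the $N$ numbers $y_i(r_h)$.

Multiplying (2.15) by $y_i$, summing and integrating gives

$$\int_{r_h}^R\Big[\sum_i\Big(p_iy_i'^2+\frac{y_i^2}{b_i}\Big)+\frac{Y^2}{r^4}\Big]dr=6J\int_{r_h}^R\frac Y{r^4}dr+\sum_ip_iy_iy_i'\Big|_R .\tag{A.2}$$

For a regular solution the boundary term equals $\sum_iy_i(\omega-\Omega_i)$ and tends to zero. If $J=0$, all $y_i$ therefore vanish, and so do $\omega$ and $\Omega_i$. This proves uniqueness.

For $J=0$, Eq. (A.2) also shows that the linear map $y(r_h)\mapsto y(R)$ is injective, hence invertible. For every $J$ and $R$ there is thus a solution $y^R$ with $y^R(R)=0$. By the Cauchy-Schwarz inequality, the left side of (A.2) for $y^R$ is at most $12J^2/r_h^3$. The $y^R$ lie in a finite-dimensional affine space and are bounded in $L^2(r_h,2r_h)$, so their horizon values are bounded. A subsequence converges locally uniformly, as $R\to\infty$, to a solution $y$.

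To prove decay, let $h=r^{-\delta}$ with $0<\delta<2-\max_in_i$. We have

$$-(p_ih')'=\delta\,\frac{p_ih}{r^2}\Big(\frac{rp_i'}{p_i}-1-\delta\Big).$$

By (2.8), $p_ib_i/r^2$ and $rp_i'/p_i$ are bounded at large $r$. We can therefore choose $\delta$ small and $R_0$ large so that, for $r\ge R_0$,

$$-(p_ih')'+\frac h{b_i}\ge\frac h{2b_i},\qquad\frac{b_i}{r^4}\le\min\Big(h,\frac1{4N}\Big).$$

Let $\mu$ be the maximum of $|y_i^R|/h$ over $i$ and $r\in[R_0,R]$. If it is attained at an endpoint, it is bounded independently of $R$. At an interior maximum, (2.15) gives

$$\frac{\mu h}{2b_i}\le\frac{6J+N\mu h}{r^4},$$

so $\mu\le24J$. Hence $y_i=O(r^{-\delta})$.

Finally, set $\omega=\int_r^\infty(6J-Y)s^{-4}ds$ and $\Omega_i=\omega-p_iy_i'$. Then (2.15) gives $\Omega_i'=-y_i/b_i$, and (2.7) follows. Since $1/b_i$ is integrable, $\Omega_i$ has a limit at infinity. A nonzero limit would keep $y_i'=k_i(\omega-\Omega_i)/f$ of one sign and away from zero, contradicting $y_i\to0$. Thus (2.9) holds and the solution is regular.
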